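\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\To}{\longrightarrow}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\LGr}{\operatorname{LGr}}
\renewcommand{\P}{\mathbb P}
\newcommand{\gen}[1]{\big\langle\, #1 \,\big\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title{The Abuaf flop via four line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Segal's theorem that the two sides of Abuaf's
5-fold flop are derived equivalent. Four line bundles on the common blow-up
generate a subcategory on which both push-down functors are equivalences.

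\smallskip\noindent
\emph{MSC2020 classes: 14E05, 14F08.}
\end{abstract}

\maketitle

\section{Introduction and result}

Fix a complex symplectic vector space $V$ of dimension 4. Its Lagrangian planes
are parametrized by a quadric $Z_+=\LGr(V)\subset\P^4$, and its lines by
$Z_-=\P V$. Write $S$ and $L$ for the tautological subbundles on these two
3-folds, $\Lambda=\wedge^2S=\cO_{Z_+}(-1)$ for the determinant of $S$, and
$L^\perp\supset L$ for the symplectic orthogonal of $L$. Abuaf's flop relates
the total spaces $X_\pm=\Tot(N_\pm\to Z_\pm)$ of the rank 2 bundles
$$N_+=S\otimes\Lambda\qquad\text{and}\qquad N_-=(L^\perp/L)\otimes L^2.$$

\begin{thm}[Segal \cite{Seg}]\label{thm.main}
The 5-folds $X_+$ and $X_-$ are Calabi--Yau and birational to each other, and
their bounded derived categories of coherent sheaves are equivalent.
\end{thm}

The first two assertions are quickly checked: the canonical bundles are trivial,
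and blowing up the zero section on either side gives the same variety $\hat X$.
For the third, let $\cW\subset D^b(\hat X)$ be the thick subcategory generated
by the line bundles
$$\cO,\qquad L,\qquad S/L,\qquad \Lambda .$$
We show that both push-down functors
$$D^b(X_+)\longleftarrow\cW\To D^b(X_-)$$
are equivalences. One short lemma handles both sides.

Earlier proofs are of two kinds. Segal \cite{Seg} and Hara \cite{Har} find
tilting bundles on $X_+$ and $X_-$ with isomorphic endomorphism algebras. This
requires vanishing theorems on the total spaces, which come from
Borel--Weil--Bott for infinite families of bundles on the bases. It also
requires an auxiliary bundle on $X_-$, because $H^1(X_-,L^3)\neq0$. Morimura
\cite{Mor}, following Kuznetsov \cite{KuzG2} and Ueda \cite{Ued}, decomposes
$D^b(\hat X)$ in two ways by Orlov's blow-up formula and connects the
decompositions by a chain of mutations. Rampazzo and Zhang \cite{RZ} extend that
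method to projective varieties and to families.

The proof below needs no tilting theory, Borel--Weil--Bott, blow-up formula or
mutations, and no Ext group on $X_\pm$ or $\hat X$ has to be computed. Its
cohomological input is that three bundles on $\P V$ and three on $\LGr(V)$ are
acyclic. Beyond textbook algebraic geometry, we quote only the fact that
idempotents split in the bounded derived category of an abelian category
\cite{BS}.

\subsection{Acknowledgements}
The example is due to Abuaf, and the geometry in Section
\ref{sect.birationality} is taken from \cite{Seg}. Comparing two spaces through
one subcategory on a larger space is the `window' idea of \cite{HHP,SegW}; there
the larger space is a quotient stack and the functors are restrictions. Similar
subcategories on a blow-up occur in Kuznetsov's categorical resolutions
\cite{KuzL}. The closest earlier proof is Morimura's. The sequence
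\eqref{eq.key} gives one of his mutations, and our twist by the exceptional
divisor corresponds to his twists by $\omega_{\hat X}$. He works with sheaves
supported on that divisor, which generate the complements of $D^b(X_\pm)$,
whereas we lift generators of $D^b(X_\pm)$ themselves. These generators are the
exceptional collections of Beilinson \cite{Bei} and Kapranov \cite{Kap}, whose
relevant properties we reprove in Section \ref{sect.calculations}.

\section{Proof}

All functors are derived, and a vector bundle keeps its name when it is pulled
back. We write $\langle\,\cdots\rangle$ for the subcategory \emph{generated} by
some objects, meaning the smallest full triangulated subcategory that contains
them and is closed under direct summands. A bundle is \emph{acyclic} if its
cohomology vanishes in every degree.

\subsection{Birationality}\label{sect.birationality}

We have $\det N_+=\Lambda^3=\omega_{Z_+}$. The bundle $L^\perp/L$ is symplectic,
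so also $\det N_-=L^4=\omega_{Z_-}$. Hence
$\omega_{X_\pm}=\omega_{Z_\pm}\otimes(\det N_\pm)^{-1}$ is trivial, and both
spaces are Calabi--Yau.

Let $F\subset Z_-\times Z_+$ be the variety of flags $L\subset S$. It carries an
exact sequence
\begin{equation}\label{eq.key}
0\To L\To S\To S/L\To0,
\end{equation}
so $\Lambda=L\otimes(S/L)$. Given $S$, a flag is determined by an arbitrary line
$L\subset S$. Given $L$, it is determined by an arbitrary line
$S/L\subset L^\perp/L$. Thus $F=\P(N_+)=\P(N_-)$, and the two tautological line
bundles
$$L\otimes\Lambda\subset N_+\qquad\text{and}\qquad (S/L)\otimes L^2\subset N_-$$
are isomorphic. The blow-up of a vector bundle along its zero section is the
total space of the tautological line bundle on its projectivization. Therefore
$$\hat X=\Tot(L\otimes\Lambda\to F)$$
is the blow-up both of $X_+$ along $Z_+$ and of $X_-$ along $Z_-$, and these two
spaces are birational. The blow-down maps $\pi_\pm\colon\hat X\to X_\pm$ have
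the same exceptional divisor, the zero section $F$, and
\begin{equation}\label{eq.OF}
\cO_{\hat X}(F)=L\otimes\Lambda .
\end{equation}

\subsection{Derived equivalence}\label{sect.derivedeq}

In the following lemma we fix either sign and drop it from the notation.

\begin{lem}\label{lem.window}
Let $A$ and $B$ be vector bundles on $Z$ with $\Ext^\bullet_Z(B,A)=0$, and
suppose that their pull-backs together generate $D^b(X)$. Then $\pi_*$ restricts
to an equivalence from $\gen{A,\,B(F)}\subset D^b(\hat X)$ to $D^b(X)$.
\end{lem}

\begin{proof}
Since $\pi$ is the blow-up of a smooth centre, $\pi_*\cO_{\hat X}=\cO_X$. Since
$\cO(F)$ has degree $-1$ on the fibres of the $\P^1$-bundle $F\to Z$, we have
$\pi_*\cO_F(F)=0$. So by the projection formula $\pi_*A=A$ and $\pi_*B=B$, and
$\pi_*$ takes the inclusion $s\colon B\to B(F)$ to an isomorphism.

Full faithfulness can be tested on generators, so we must show that
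$$\pi_*\colon\Ext^\bullet_{\hat X}(P,Q)\To\Ext^\bullet_X(\pi_*P,\pi_*Q)$$
is bijective for $P,Q\in\{A,B(F)\}$. By adjunction, this map is bijective
whenever $P$ is pulled back from $X$, in particular for $P=A$ and for $P=B$. As
$\pi_*s$ is invertible, the case $P=B(F)$ follows from the case $P=B$ provided
that
$$s^*\colon\Ext^\bullet_{\hat X}(B(F),Q)\To\Ext^\bullet_{\hat X}(B,Q)$$
is bijective. This map fits into a long exact sequence whose third term is
$$H^\bullet\big(F,\,(B^\vee\otimes Q)|_F\big).$$
For $Q=A$ that term is $\Ext^\bullet_Z(B,A)=0$. For $Q=B(F)$ it vanishes because
$\cO(F)$ has degree $-1$ on the fibres of $F\to Z$. So the functor is fully
faithful.

Its essential image is therefore a triangulated subcategory, and is closed under
summands because idempotents split in $D^b(\hat X)$. The image contains $A$ and
$B$, so it is all of $D^b(X)$.
\end{proof}

We apply the lemma to the following bundles, computing the last column from
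\eqref{eq.OF}:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & A & B & B(F)\\ \hline
Z_+ & \cO\oplus\Lambda\oplus S & \Lambda^{-1} & L\\
Z_- & \cO\oplus L & L^{-1}\oplus L^{-2} & \Lambda\oplus S/L
\end{array}$$
Each row is a standard full exceptional collection cut into two pieces, and the
two hypotheses are verified in Lemmas \ref{lem.vanishing} and
\ref{lem.generation} below. We obtain equivalences
\begin{align*}
\pi_{+*}&\colon\gen{\cO,\ \Lambda,\ L,\ S}\xrightarrow{\ \sim\ }D^b(X_+),\\
\pi_{-*}&\colon\gen{\cO,\ \Lambda,\ L,\ S/L}\xrightarrow{\ \sim\ }D^b(X_-).
\end{align*}
By \eqref{eq.key}, the two categories on the left are the same subcategory $\cW$
of $D^b(\hat X)$. Hence $D^b(X_+)\cong\cW\cong D^b(X_-)$, which proves Theorem
\ref{thm.main}.

\subsection{Cohomology and generators}\label{sect.calculations}

The two remaining lemmas are routine consequences of \cite{Bei,Kap}, but it is
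easy to prove them directly. On $Z_+$ the symplectic form identifies $V/S$ with
$S^\vee=S\otimes\Lambda^{-1}$, which gives an exact sequence
\begin{equation}\label{eq.taut}
0\To S\To V\otimes\cO\To S^\vee\To0 .
\end{equation}

\begin{lem}\label{lem.vanishing}
The bundles $L$, $L^2$, $L^3$ on $Z_-$ and $\Lambda$, $\Lambda^2$,
$S\otimes\Lambda$ on $Z_+$ are acyclic. That is, $\Ext^\bullet_Z(B,A)=0$ in both
rows of the table.
\end{lem}

\begin{proof}
The five line bundles are $\cO(-1),\cO(-2),\cO(-3)$ on $\P^3$ and
$\cO(-1),\cO(-2)$ on a quadric in $\P^4$, so they are acyclic. On $F$, each of
$L$ and $S/L$ has degree $-1$ on the fibres of one of the two $\P^1$-bundles, so
both are acyclic. By \eqref{eq.key}, $S$ is acyclic on $F$, and hence on $Z_+$.
Tensoring \eqref{eq.taut} with $\Lambda$ now presents $S\otimes\Lambda$ as the
kernel of a surjection $V\otimes\Lambda\to S$ of acyclic bundles.
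\end{proof}

\begin{lem}\label{lem.generation}
$D^b(X_-)=\gen{L^{-2},L^{-1},\cO,L}$ and
$D^b(X_+)=\gen{\Lambda^{-1},\cO,\Lambda,S}$.
\end{lem}

\begin{proof}
Let $H$ be $L$ on $X_-$, or $\Lambda$ on $X_+$. Then $H^{-1}$ is ample, since
$X\to Z$ is affine. By a standard argument, the powers $H^k$ with $k\geq0$
generate $D^b(X)$. Namely, every coherent sheaf $G$ has a resolution
$0\to K\to P_5\to\dots\to P_0\to G\to0$ in which the $P_i$ are finite sums of
such powers. We have $\Ext^6(G,K)=0$ on a smooth 5-fold, so $G$ is a summand of
the complex $P_\bullet$. It therefore suffices to generate these powers.

On $X_-$ they are obtained one after another from twists of the Koszul sequence
$$0\To L^4\To V\otimes L^3\To\wedge^2V\otimes L^2\To\wedge^3V\otimes L
\To\cO\To0 .$$

On $X_+$, put $\cT=\gen{\Lambda^{-1},\cO,\Lambda,S}$. By \eqref{eq.taut}, the
trivial bundle $\wedge^2V\otimes\cO$ has a filtration with quotients $\Lambda$,
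$S\otimes S^\vee$ and $\Lambda^{-1}$, so $S\otimes S^\vee\in\cT$. Tensoring
\eqref{eq.taut} with $\cO$, $\Lambda$ and $S$ then shows, respectively, that
$S\otimes\Lambda^{-1}$, $S\otimes\Lambda$ and $S\otimes S$ lie in $\cT$. Thus
tensoring with $S$ sends all four generators into $\cT$, and so preserves $\cT$.
It follows that $\cT$ contains $S^{\otimes2k}$, and hence its summand
$\Lambda^k$, for all $k\geq0$.
\end{proof}

\section{A remark on the tilting bundles}

The tilting bundles of \cite{Seg} played no part in the proof, but both can be
recovered from the single object
$$T=\cO\oplus L\oplus\Lambda\oplus S\ \in\ \cW .$$
Pushing \eqref{eq.key} down to $X_-$ shows that $\Sigma=\pi_{-*}S$ is a vector
bundle sitting in an exact sequence
$$0\To L\To\Sigma\To L^{-2}\To0 .$$
It agrees with $S$ away from the zero section, which has codimension 2, so it is
the auxiliary rank 2 bundle that Segal constructs. Using
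$S\otimes\Lambda^{-1}=S^\vee$ and $\Sigma\otimes L=\Sigma^\vee$, we find
\begin{align*}
\Lambda^{-1}\otimes\pi_{+*}T&=\Lambda^{-1}\oplus\Lambda^{-2}\oplus\cO\oplus S^\vee,\\
L\otimes\pi_{-*}T&=L\oplus L^2\oplus\cO\oplus\Sigma^\vee .
\end{align*}
These are Segal's two tilting bundles. So, after a twist by a line bundle on
each side, our equivalence matches their summands in the same way as his does.

\end{document}
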